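\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp Hausdorff--Young inequalities for generalized Fourier transforms arising from $\mathfrak{sl}(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
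The $(\kappa,a)$-generalized Fourier transform is an exponential in a realization of $\mathfrak{sl}(2)$. Multiplying it by unitary functions of the Casimir element gives a whole class of transforms with the same Helmholtz relations. We ask which of them satisfy Beckner's sharp Hausdorff--Young inequality.

We first show that, in the radial variable, Beckner's inequality follows from the $\mathfrak{sl}(2)$ structure alone. It holds for every root system, every $a>0$ and every transform of the class, provided the homogeneous dimension is at least two.

We then turn to the full $L^p$ norm. For every root system of homogeneous dimension greater than two and all sufficiently small $a$, we determine the exact $L^p\to L^{p'}$ norm of every transform of the class for all $1<p<2$. For $\kappa=0$ on $\mR^m$ we obtain the sharp entropic uncertainty principle whenever $a\le (m-2)/(m+\log m)$. This range is asymptotically optimal, because the inequality fails for every $a>1$ other than $a=2$.
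\end{abstract}

\section{Introduction}
\label{intro}

On $\mR^m$, equipped with the measure $(2\pi)^{-m/2}\dd x$, the Fourier transform (FT) obeys the inequality of Babenko and Beckner \cite{Bab,Be75},
\begin{equation}\label{beckner}
\|\cF f\|_q\le A_p^{m/2}\|f\|_p,\qquad A_p=\frac{p^{1/p}}{q^{1/q}},\qquad 1<p<2,\quad \frac1p+\frac1q=1 .
\end{equation}
Gaussians give equality. Differentiation at $p=2$ yields the sharp entropic uncertainty principle, which in turn implies Heisenberg's inequality.

The FT is also an exponential in the copy of $\mathfrak{sl}(2)$ generated by $\Delta$ and $|x|^2$. This description has been generalized in two directions. Ben Sa\"id, Kobayashi and {\O}rsted \cite{BKO} change the realization to the one generated by $|x|^{2-a}\Delta_\kappa$ and $|x|^a$, where $\Delta_\kappa$ is the Dunkl Laplacian. This produces the transforms $\cF_{\kappa,a}$, with the Dunkl transform at $a=2$. De Bie, Oste and Van der Jeugt \cite{DOV} keep the realization and allow exponents from the enveloping algebra, which amounts to multiplying $\cF$ by a function of the Casimir element. They ask how far the resulting transforms behave like the FT, and they prove Heisenberg's inequality for all of them.

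Much less is known about \eqref{beckner}, and most of the work so far concerns the size of the kernel of $\cF_{\kappa,a}$. In dimension at least two this kernel is bounded by $1$ when $2/a$ is an integer \cite{CDL,GIT}. It is bounded by some constant when $a\le1$ \cite{TT}, and it can be unbounded when $a=4$ \cite{DLM}. A bounded kernel gives a Hausdorff--Young inequality and an entropic inequality by interpolation \cite{Joh}, but without the sharp constant. Inequalities of Babenko type for the Hankel transform and for the Dunkl transform of $\mathbb{Z}_2^m$ were studied in \cite{Fit,Bou}. We know of no published sharp inequality for a general root system.

Our aim is to prove such inequalities, and to do so for both generalizations at once. Let $\cT_{\kappa,a}$ be the class of transforms obtained from $\cF_{\kappa,a}$ by unitary functions of the Casimir element. Put $\lambda_\kappa=\langle\kappa\rangle+(m-2)/2$, where $\langle\kappa\rangle$ is the sum of $\kappa$ over the positive roots, and put $\lambda=2\lambda_\kappa/a$. The function $\e^{-|x|^a/a}$ shows that the best possible inequality is
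\begin{equation}\label{B}
\|Tf\|_q\le A_p^{\lambda+1}\|f\|_p .
\end{equation}
We prove the following.
\begin{itemize}
\item If $\lambda_\kappa\ge0$ and the angular variable is measured in $L^2$, then \eqref{B} holds for all $a>0$, all $p$ and all $T\in\cT_{\kappa,a}$ (Corollary~\ref{mixed}).
\item If $\lambda_\kappa>0$ and $a\le a_0(\lambda_\kappa)$, then \eqref{B} holds in the full norms, for all $p$ and all $T\in\cT_{\kappa,a}$ (Theorem~\ref{allp}). The root system is arbitrary.
\item For $\kappa=0$ there is an explicit sufficient condition on $m$, $a$ and $p$ (Theorem~\ref{kzero}). It gives the sharp entropic inequality for $a\le(m-2)/(m+\log m)$ (Theorem~\ref{entropy}). That inequality fails for $\cF_{\kappa,a}$ whenever $a>1$ and $a\ne2$ (Proposition~\ref{fail}).
\item For $p$ close to $1$, \eqref{B} holds for $\cF_{\kappa,2/N}$ with any integer $N\ge3$. It also holds for the Dunkl transform of invariant functions, for every irreducible root system of rank at least two and every positive multiplicity (Theorem~\ref{special}).
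\end{itemize}
We do not settle the whole problem. In particular, the full inequality for the Dunkl transform on non-invariant functions is not proved here.

The starting point is the monotone flow that Janson \cite{Jan} used to prove \eqref{beckner}; see also \cite{IV}. We run it in a real dimension, and also in the plane on multivalued functions $(x_1+ix_2)^\nu h(|x|^2)$. Interpolating between these two cases bounds every Hankel transform sharply enough to pay for the angular variable. For that variable we use the inequalities of Lieb and Beckner on the sphere and the convexity inequality of Ricard and Xu.

The paper is arranged as follows. Section~\ref{sec2} treats the radial variable. Section~\ref{sec3} proves the full inequality, first away from $p=1$ and then near $p=1$, and derives the uncertainty principles. Section~\ref{sec4} discusses what remains. The appendix contains estimates for special functions and one technical proof.

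\section{Fourier transforms in the radial variable}
\label{sec2}

Throughout, $1<p<2$, $q$ is the conjugate exponent, and
\[
t=\frac1p-\frac1q\in(0,1),\qquad\text{so that}\quad p-1=\frac1{q-1}=\frac{1-t}{1+t}.
\]
For $\nu\ge\lambda\ge0$ put $c_\lambda=2^\lambda\Gamma(\lambda+1)$ and
\[
\dd\mu_\lambda(r)=c_\lambda^{-1}r^{2\lambda+1}\dd r,\qquad j_{\lambda,\nu}(z)=c_\lambda z^{-\lambda}J_\nu(z),\qquad j_\lambda=j_{\lambda,\lambda}.
\]
The Hankel transform
\[
(H_\nu f)(s)=\int_0^\infty j_{\lambda,\nu}(rs)f(r)\,\dd\mu_\lambda(r)
\]
is unitary on $L^2(\mu_\lambda)$. It is the Fourier transform of the representation of $\mathfrak{sl}(2)$ with lowest weight $\nu+1$. The parameter $\lambda$ does not affect the representation, but it determines the $L^p$ norms. The kernel is bounded, so $H_\nu$ maps $L^p(\mu_\lambda)$ to $L^q(\mu_\lambda)$.

\subsection{The two extreme weights}

The case $\lambda=\nu$ of the next lemma is the Babenko--Beckner inequality for the Hankel transform (cf.\ \cite{Fit}). We claim no novelty for it, but the same proof covers both cases.

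\begin{lemma}\label{extreme}
Let $\nu\ge0$ and $\lambda\in\{0,\nu\}$. Then $\|H_\nu f\|_q\le A_p^{\lambda+1}\|f\|_p$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to polynomials.} Put $j=\nu-\lambda$, $n=2\lambda+2$, $\varrho=\sqrt{p-1}$ and $B=4w\partial_w^2+4(\nu+1)\partial_w$. Weber's integral \cite[\S13.3]{Wat} says that $H_\nu$ maps $r^j\e^{-\beta r^2/2}$ to $\beta^{-\nu-1}s^j\e^{-s^2/2\beta}$. As formal series in $c$,
\[
\e^{B/2}\e^{cw}=(1-2c)^{-\nu-1}\e^{cw/(1-2c)}.
\]
Taking $\beta=1-2c$ and comparing coefficients gives, for polynomials $P$,
\begin{equation}\label{weber}
H_\nu\big[r^jP(r^2)\e^{-r^2/2}\big](s)=s^j\,(\e^{B/2}P)(-s^2)\,\e^{-s^2/2}.
\end{equation}
These functions are dense in $L^p(\mu_\lambda)$. For a polynomial $h$ write $h_\theta=\e^{-\theta B/2}h$ and
\[
u(r)=r^jh_1(r^2),\qquad v(r)=(\varrho r)^j\,h_{-\varrho^2}(-\varrho^2r^2).
\]
By \eqref{weber} and $\varrho^2q=p$, the transform of $u(\sqrt p\,r)\e^{-r^2/2}$ is $v(\sqrt q\,s)\e^{-s^2/2}$. It therefore suffices to show that
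\begin{equation}\label{hyper}
\|v\|_{L^q(\gamma)}\le\|u\|_{L^p(\gamma)}
\end{equation}
for the probability measure $\dd\gamma=\e^{-r^2/2}\dd\mu_\lambda$.

\emph{Step 2: integer $n$.} This includes the case $\lambda=0$, where $n=2$. For $0\le\tau\le1$, let $X,Y\in\mR^n$ be independent centred Gaussian vectors with covariances $\tau I$ and $(1-\tau)I$. Put $Z=X+i\varrho Y$, fix $\eta>0$, and define
\[
G=(Z_1+iZ_2)^j\,h_{\tau-\varrho^2(1-\tau)}(Z\cdot Z),\qquad R=|G|^2+\eta,
\]
\[
S=\mE_YR^{q/2},\qquad \Phi(\tau)=\mE_XS^{p/q}.
\]
The function $G$ may be multivalued, but $R$ is single-valued. Recall that $j=0$ unless $n=2$. Hence
\[
\Phi(1)=\int(|u|^2+\eta)^{p/2}\dd\gamma,\qquad \Phi(0)=\Big(\int(|v|^2+\eta)^{q/2}\dd\gamma\Big)^{p/q}.
\]
So \eqref{hyper} follows, on letting $\eta\to0$, once we know that $\Phi$ is nondecreasing.

Where $Z_1+iZ_2\ne0$, each branch of $G$ is holomorphic in $Z$. Since $(1,i)$ is a null vector, the Laplacian in $Z$ acts on $G$ by applying $B$ to $h$. With $\cD=\partial_\tau+\frac12\Delta_X-\frac12\Delta_Y$ we thus have $\cD G=0$, and also $\nabla_YG=i\varrho\nabla_XG$. Consequently
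\begin{equation}\label{twoid}
\cD R=(2-p)|\nabla_XG|^2,\qquad |\nabla_XR|^2+\varrho^{-2}|\nabla_YR|^2=4|G|^2|\nabla_XG|^2 .
\end{equation}
For the second identity, note that $\nabla_XR=2\re(\overline G\,\nabla_XG)$ and $\nabla_YR=-2\varrho\im(\overline G\,\nabla_XG)$.

If $j>0$, then for fixed $X$ the function $Z_1+iZ_2$ vanishes at a single point $Y\in\mR^2$. Near that point, the first and second derivatives of $R^{q/2}$ are $O(|Z_1+iZ_2|^{2j-1}+1)$ and $O(|Z_1+iZ_2|^{2j-2}+1)$. They are locally integrable and are the weak derivatives. All functions grow polynomially at infinity. The heat equation for the Gaussian densities therefore gives, for $0<\tau<1$,
\[
\Phi'(\tau)=\frac pq\,\mE_X\Big[S^{p/q-1}\Big(\mE_Y\cD R^{q/2}-\frac{q-p}{2q}\,\frac{|\nabla_XS|^2}{S}\Big)\Big].
\]
By the chain rule and the Cauchy--Schwarz inequality,
\begin{align*}
\cD R^{q/2}&=\frac q2R^{q/2-2}\Big(R\,\cD R+\frac{q-2}4\big(|\nabla_XR|^2-|\nabla_YR|^2\big)\Big),\\
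|\nabla_XS|^2&\le\frac{q^2}4\,S\;\mE_Y\big[R^{q/2-2}|\nabla_XR|^2\big].
\end{align*}
Since $q-2=(2-p)\varrho^{-2}$, the expression in round brackets in $\Phi'$ is at least
\[
\frac q2(2-p)\,\mE_Y\Big[R^{q/2-2}\Big(R|\nabla_XG|^2-\tfrac14|\nabla_XR|^2-\tfrac14\varrho^{-2}|\nabla_YR|^2\Big)\Big].
\]
This is nonnegative by \eqref{twoid}.

\emph{Step 3: real $n\ge2$ and $j=0$.} Now $G$ depends only on $x=|X|$, $y=|Y|$ and the angle $\varphi$ between $X$ and $Y$, through
\[
Z\cdot Z=x^2-\varrho^2y^2+2i\varrho xy\cos\varphi.
\]
For real $n$, let $\mE_X$ and $\mE_Y$ denote integration against the probability measures proportional to
\[
x^{n-1}\e^{-x^2/2\tau}\dd x\qquad\text{and}\qquad y^{n-1}\e^{-y^2/2(1-\tau)}\sin^{n-2}\varphi\,\dd y\,\dd\varphi .
\]
With $L=\partial_\varphi^2+(n-2)\cot\varphi\,\partial_\varphi$, define
\[
\Delta_X=\partial_x^2+\frac{n-1}x\partial_x+\frac{L}{x^2},\qquad |\nabla_XF|^2=|\partial_xF|^2+\frac{|\partial_\varphi F|^2}{x^2},
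\]
and similarly for $Y$. The gradients do not involve $n$. The identity $\cD G=0$ holds for all integers $n\ge2$, and $\cD$ and $B$ are affine in $n$, so it holds for all real $n$. Hence \eqref{twoid} persists. The radial densities solve the radial heat equations, and $\mE_YLF=0$ for smooth functions $F$ of $x^2$, $y^2$ and $xy\cos\varphi$. The formula for $\Phi'$ and its estimate are therefore unchanged.
\end{proof}

\subsection{Arbitrary weights}

For $\nu\ge\lambda\ge0$ put
\[
\rho(\lambda,\nu)=\frac{\Gamma(\lambda+1)}{\Gamma(\nu+1)^{\lambda/\nu}},\qquad \rho(0,0)=1.
\]
Then $\rho(\lambda,\lambda)=1$, and $\rho(\lambda,\nu)\le1$ by the logarithmic convexity of $\Gamma$.

\begin{proposition}\label{hankel}
For all real $\nu\ge\lambda\ge0$, the norm of $H_\nu\colon L^p(\mu_\lambda)\to L^q(\mu_\lambda)$ is at most $A_p^{\lambda+1}\rho(\lambda,\nu)^t$.
\end{proposition}

\begin{proof}
We may assume $\nu>0$. Let $N(\lambda)$ be the norm, from $L^p(r\,\dd r)$ to $L^q(s\,\dd s)$, of the operator with kernel $(rs)^{-\lambda t}J_\nu(rs)$. Replacing $f$ by $r^{2\lambda/p}f$ shows that the norm we want equals $c_\lambda^{\,t}N(\lambda)$. Lemma~\ref{extreme} gives $N(0)\le A_p$ and $N(\nu)\le c_\nu^{-t}A_p^{\nu+1}$.

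Adding an imaginary part to $\lambda$ multiplies the kernel by unimodular functions of $r$ and of $s$. By the three lines theorem, $N(\lambda)\le N(0)^{1-\lambda/\nu}N(\nu)^{\lambda/\nu}$. Finally, $c_\lambda c_\nu^{-\lambda/\nu}=\rho(\lambda,\nu)$.
\end{proof}

We shall repeatedly use Minkowski's inequality in $L^{q/2}$ and its reverse in $L^{p/2}$:
\begin{equation}\label{mink}
\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_q^2\le\sum_i\|f_i\|_q^2,\qquad \sum_i\|f_i\|_p^2\le\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_p^2 .
\end{equation}

\begin{theorem}\label{radial}
Let $\cK=\bigoplus_k\cK_k$ be a separable Hilbert space, let $U_k$ be unitary on $\cK_k$, and let $\nu_k\ge\lambda\ge0$. Then $T=\bigoplus_kH_{\nu_k}\otimes U_k$ satisfies
\[
\|Tf\|_{L^q(\mu_\lambda;\cK)}\le A_p^{\lambda+1}\sup_k\rho(\lambda,\nu_k)^t\,\|f\|_{L^p(\mu_\lambda;\cK)}\le A_p^{\lambda+1}\|f\|_{L^p(\mu_\lambda;\cK)}.
\]
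If $\nu_k=\lambda$ for some $k$, the constant $A_p^{\lambda+1}$ is attained.
\end{theorem}

\begin{proof}
The $U_k$ do not change the pointwise norm, so we may omit them. Expand $f$ in an orthonormal basis adapted to the decomposition. Apply the first inequality of \eqref{mink}, then Proposition~\ref{hankel} to each coordinate, then the second inequality of \eqref{mink}. For sharpness, $H_\lambda$ fixes $\e^{-r^2/2}$, whose norm in $L^p(\mu_\lambda)$ is $p^{-(\lambda+1)/p}$.
\end{proof}

\section{Fourier transforms in Dunkl analysis}
\label{sec3}

Fix a root system in $\mR^m$, normalized by $|\alpha|^2=2$, and a multiplicity function $\kappa\ge0$ with $\lambda_\kappa\ge0$. Let $w_\kappa(x)=\prod_{\alpha>0}|\langle\alpha,x\rangle|^{2\kappa(\alpha)}$. For $a>0$ we use the coordinates
\[
r=\sqrt{2/a}\,|x|^{a/2},\qquad \omega=x/|x|.
\]
Normalize the measure $|x|^{a-2}w_\kappa(x)\dd x$ so that $\e^{-|x|^a/a}$ has integral one. It then equals $\dd\mu_\lambda(r)\,\dd\sigma(\omega)$, where $\lambda=2\lambda_\kappa/a$ and $\sigma$ is the probability measure on the sphere with density proportional to $w_\kappa$. Unless stated otherwise, norms on $\mR^m$ refer to this measure.

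We have $L^2(\sigma)=\bigoplus_k\cH_k$, where $\cH_k$ is the space of Dunkl harmonics of degree $k$. Let $\Pi_k$ be the projection onto $\cH_k$. The Bochner identity of \cite[Section 5]{BKO} states that $\cF_{\kappa,a}$ acts on $L^2(\mu_\lambda)\otimes\cH_k$ as $\e^{-i\pi k/a}H_{\nu_k}$, where
\[
\nu_k=\lambda+2k/a .
\]
The Casimir element acts there as $\nu_k^2$. We therefore let $\cT_{\kappa,a}$ be the class of all operators
\begin{equation}\label{class}
T=\bigoplus_{k\ge0}\varepsilon_k\,H_{\nu_k}\otimes\mathrm{id}_{\cH_k},\qquad |\varepsilon_k|=1,\quad\varepsilon_0=1 .
\end{equation}
They are unitary and satisfy the Helmholtz relations
\[
T\circ|x|^{2-a}\Delta_\kappa=-|y|^a\circ T,\qquad T\circ|x|^a=-|y|^{2-a}\Delta_\kappa\circ T .
\]
For $\kappa=0$, $a=2$ and $\varepsilon_k^4=1$ they are, up to a constant factor, the scalar transforms classified in \cite{DOV}. Each $T$ fixes $\e^{-|x|^a/a}$, so whenever \eqref{B} holds, it gives the exact norm of $T$.

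Theorem~\ref{radial} with $\cK=L^2(\sigma)$ yields at once:

\begin{corollary}\label{mixed}
Let $\lambda_\kappa\ge0$, $a>0$ and $1<p<2$. Every $T\in\cT_{\kappa,a}$ has norm exactly $A_p^{\lambda+1}$ from $L^p(\mu_\lambda;L^2(\sigma))$ to $L^q(\mu_\lambda;L^2(\sigma))$.
\end{corollary}

\begin{remark}
No bound on the kernel is needed. Since $\cK$ is arbitrary, Theorem~\ref{radial} also covers Clifford-valued transforms. For $\kappa=0$ and $a=2$ the corollary already follows from \eqref{beckner}.
\end{remark}

\subsection{Exponents away from one}

Write $\rho_k=\rho(\lambda,\nu_k)$, so that $\rho_0=1$. For $\lambda_\kappa>0$, Lemma~\ref{special-f}(a) gives
\begin{equation}\label{rhok}
\rho_k\le(1+k/\lambda_\kappa)^{-(\lambda-\log(1+\lambda))}.
\end{equation}
This decay in $k$ lets us replace the angular $L^2$ norms by $L^p$ and $L^q$ norms.

\begin{lemma}\label{decouple}
Suppose that
\begin{equation}\label{S}
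\sum_k\rho_k^{\,t}\,\|\Pi_k\phi\|_{L^2(\sigma)}^2\le\|\phi\|_{L^p(\sigma)}^2\qquad\text{for all }\phi\in L^2(\sigma).
\end{equation}
Then every $T\in\cT_{\kappa,a}$ satisfies \eqref{B}.
\end{lemma}

\begin{proof}
Let $f,h\in L^2\cap L^p$. Let $F_k$ and $G_k$ be the norms of $\Pi_kf$ and $\Pi_kh$ in $L^p(\mu_\lambda;\cH_k)$. Theorem~\ref{radial}, applied to each $k$ separately, gives
\[
|\langle Th,f\rangle|\le A_p^{\lambda+1}\sum_k\rho_k^{\,t}F_kG_k .
\]
By \eqref{mink} and \eqref{S} we have $\sum_k\rho_k^{\,t}F_k^2\le\|f\|_p^2$, and likewise for $h$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{theorem}\label{kzero}
Let $\kappa=0$ and $m\ge3$, so that $\lambda=(m-2)/a$. If
\begin{equation}\label{cond0}
\lambda-\log(1+\lambda)\ge(m-1)\,\frac{\artanh t}{t},
\end{equation}
then every $T\in\cT_{0,a}$ satisfies \eqref{B}.
\end{theorem}

\begin{proof}
Put $D=m-1=2\lambda_0+1$. Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{Lieb}, in the form given by Beckner \cite{Be93}, reads
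\[
\sum_k\gamma_k\|\Pi_k\phi\|_2^2\le\|\phi\|_p^2,\qquad\gamma_k=\prod_{l=0}^{k-1}\frac{D/q+l}{D/p+l}.
\]
By the convexity of $\artanh$ on $[0,1)$ and of $1/x$ on $(0,\infty)$,
\begin{align*}
\log\frac1{\gamma_k}=\sum_{l=0}^{k-1}2\artanh\frac{tD}{D+2l}
&\le D\artanh t\sum_{l=0}^{k-1}\frac1{\lambda_0+l+\frac12}\\
&\le D\artanh t\;\log\Big(1+\frac k{\lambda_0}\Big).
\end{align*}
So \eqref{rhok} and \eqref{cond0} give $\rho_k^{\,t}\le\gamma_k$, and Lemma~\ref{decouple} applies.
\end{proof}

In particular, for each $a<1$, \eqref{B} holds in all large dimensions for every $p$ with $\artanh t<t/a$.

For general root systems we use two other results. Assume $\lambda_\kappa>0$, and let $V_\kappa$ be Dunkl's intertwining operator. The kernel of $\Pi_k$ is \cite{DX}
\[
Z_k(\omega,\omega')=\frac{k+\lambda_\kappa}{\lambda_\kappa}\,V_\kappa\big[C_k^{\lambda_\kappa}(\langle\cdot,\omega'\rangle)\big](\omega).
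\]
By R\"osler's theorem \cite{Ros}, $V_\kappa g(\omega)$ is the average of $g$ against a probability measure on the unit ball. Therefore
\[
|Z_k|\le d_k:=\frac{k+\lambda_\kappa}{\lambda_\kappa}\,C_k^{\lambda_\kappa}(1)=O(k^{2\lambda_\kappa}).
\]
The second result is the inequality of Ricard and Xu \cite{RX}: on any probability space,
\begin{equation}\label{RX}
|\mE\phi|^2+(p-1)\|\phi-\mE\phi\|_p^2\le\|\phi\|_p^2 .
\end{equation}

\begin{theorem}\label{deltathm}
Let $\lambda_\kappa>0$ and put $\delta=\sum_{k\ge1}\rho_kd_k$. If $\delta^{\,t}\le p-1$, then every $T\in\cT_{\kappa,a}$ satisfies \eqref{B}.
\end{theorem}

\begin{proof}
The operators $M^\zeta=\sum_{k\ge1}\rho_k^\zeta\,\Pi_k$ are contractions on $L^2(\sigma)$ for $\re\zeta=0$. For $\re\zeta=1$ they map $L^1$ to $L^\infty$ with norm at most $\delta$. By Stein's interpolation theorem, $\|M^t\|_{p\to q}\le\delta^t\le p-1$. Hence
\[
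\sum_{k\ge1}\rho_k^{\,t}\|\Pi_k\phi\|_2^2=\langle M^t(\phi-\mE\phi),\phi-\mE\phi\rangle\le(p-1)\|\phi-\mE\phi\|_p^2 .
\]
Together with \eqref{RX} this gives \eqref{S}.
\end{proof}

\subsection{Exponents close to one}

Condition \eqref{S} always fails as $p\to1$, so a different argument is needed there. The idea is that a function violating \eqref{B} may be taken to live almost entirely where $rs$ is small. In that region the kernel is radial up to third order.

\begin{proposition}\label{nearone}
Let $\lambda\ge0$ and let $(\Sigma,\sigma)$ be a probability space. Let $T$ be a unitary operator on $L^2(\mu_\lambda\otimes\sigma)$ that commutes with averaging over $\Sigma$ and acts as $H_\lambda$ on functions of $r$ alone. Suppose that $T$ has an integral kernel $K$ such that, with $z=rs$,
\begin{equation}\label{kerhyp}
|K|\le1-c_0\min(z,1)^2,\qquad|K-j_\lambda(z)|\le C_0\min(z,1)^3,
\end{equation}
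where $0<c_0\le1\le C_0$. Then \eqref{B} holds for all $q\ge q_*=\big(2(\lambda+1)C_0/c_0\big)^C$, where $C$ is an absolute constant.
\end{proposition}

The proof is given in Appendix~\ref{appB}. What matters is that $q_*$ is polynomial in $\lambda$, whereas $\delta$ decays exponentially. The two ranges of $p$ therefore overlap, and we obtain our main result.

\begin{theorem}\label{allp}
For every root system and every $\kappa\ge0$ with $\lambda_\kappa>0$, there is $a_0>0$, depending only on $\lambda_\kappa$, with the following property. For all $0<a\le a_0$, all $1<p<2$ and all $T\in\cT_{\kappa,a}$,
\[
\|T\|_{L^p\to L^q}=\Big(\frac{p^{1/p}}{q^{1/q}}\Big)^{2\lambda_\kappa/a+1}.
\]
The norm is attained at $\e^{-|x|^a/a}$. In particular, this holds for $T=\cF_{\kappa,a}$.
\end{theorem}

\begin{proof}
Fix $\lambda_\kappa$ and let $a\to0$, so that $\lambda\to\infty$. Since $d_k$ grows polynomially, \eqref{rhok} shows that $\delta$ decays exponentially in $\lambda$. The kernel of $T$ is
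\begin{equation}\label{kernel}
K=j_\lambda(z)+\sum_{k\ge1}\varepsilon_k\,j_{\lambda,\nu_k}(z)\,Z_k(\omega,\omega').
\end{equation}
For $2/a\ge3$, Lemma~\ref{special-f}(b) gives $|K-j_\lambda|\le\delta\min(z,1)^3$. By Lemma~\ref{special-f}(c), for small $a$ the bounds \eqref{kerhyp} hold with $C_0=1$ and $c_0=c/(2\lambda+2)$. Thus \eqref{B} holds for $q\ge q_*$, where $q_*\ge4$ is bounded by a polynomial in $\lambda$.

For small $a$ we also have $\delta\le q_*^{-2}$. The function $t^{-1}\log(q-1)=2t^{-1}\artanh t$ increases with $q$. At $q=q_*$ we have $t\ge\frac12$, so its value there is at most $2\log q_*\le\log(1/\delta)$. Hence $\delta^t\le1/(q-1)=p-1$ for all $q\le q_*$, and Theorem~\ref{deltathm} covers these exponents.
\end{proof}

\subsubsection{Specific cases}

For particular transforms, \eqref{kerhyp} can be verified when $a$ is not small.

\begin{theorem}\label{special}
In each of the following cases there is $p_0>1$ such that \eqref{B} holds for $1<p\le p_0$:
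\begin{itemize}
\item[(i)] $T=\cF_{\kappa,2/N}$, where $N\ge3$ is an integer and $\lambda_\kappa>0$;
\item[(ii)] $T$ is the Dunkl transform $\cF_{\kappa,2}$ restricted to functions invariant under the reflection group, where the root system is irreducible of rank $m\ge2$ and $\kappa>0$.
\end{itemize}
\end{theorem}

\begin{proof}
We check \eqref{kerhyp}.

(i) By \cite[Section 4.2]{GIT}, $K$ is an average over $\varphi$ of the functions
\[
\int\exp\Big(-iz\sum_{l=0}^{N-1}y_l\cos\frac{\varphi-2\pi l}N\Big)\,\dd P(y).
\]
Here $P$ is the Dirichlet distribution on the simplex $\{y_l\ge0,\ \sum y_l=1\}$ with all parameters equal to $\lambda_\kappa$. For $N\ge3$ the vector of cosines has sum $0$ and squared length $N/2$. Moreover, $P$ dominates a positive multiple of the uniform distribution on a ball in the simplex. The Fourier transform of that distribution has modulus at most $1-c\min(|\xi|,1)^2$ for some $c>0$. This gives the first bound in \eqref{kerhyp}. The second follows from \eqref{kernel} and \eqref{bessel} for $z\le1$, and from the first for $z>1$.

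(ii) Take $\Sigma$ to be the part of the sphere in a Weyl chamber, and put $n=2\lambda+2=m+2\langle\kappa\rangle$. By homogeneity we may assume $|x|=1$. By \cite{Ros},
\[
K(x,y)=\int\e^{-i\langle\xi,y\rangle}\dd P_x(\xi),
\]
where $P_x$ is an invariant probability measure on the unit ball. As a function of $y$, the kernel is invariant and satisfies
\begin{equation}\label{pde}
\Delta K+2\sum_{\alpha>0}\kappa(\alpha)\frac{\partial_\alpha K}{\langle\alpha,y\rangle}=-K .
\end{equation}
By irreducibility, $P_x$ has mean zero and scalar covariance, and \eqref{pde} at $y=0$ shows that the covariance is $I/n$. Hence $K=1-z^2/2n+O(z^3)$ uniformly in $x$. The function $j_\lambda$ has the same expansion. It remains to bound $|K|$ away from $1$ on $|y|\ge\epsilon$, for each $\epsilon>0$.

Suppose instead that $|y_l|\ge\epsilon$ and $K(x_l,y_l)\to\zeta$ with $|\zeta|=1$. Then
\[
\int|\e^{-i\langle\xi,y_l\rangle}-\zeta|^2\dd P_{x_l}(\xi)\to0.
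\]
So the gradient of $K$ at $y_l$ tends to $0$, and its Hessian tends to $-\zeta I/n$. Pass to a subsequence along which each $\langle\alpha,y_l\rangle$ either tends to $0$ or stays away from $0$.

For roots of the second kind, $\partial_\alpha K/\langle\alpha,y_l\rangle\to0$. For roots of the first kind, the quotient tends to $-\zeta/n$, because $\partial_\alpha K$ vanishes on $\alpha^\perp$ and the third derivatives of $K$ are bounded. Now \eqref{pde} gives $m+2\sum'\kappa(\alpha)=n$, where the sum runs over the positive roots of the first kind. Since $|y_l|\ge\epsilon$, some root is of the second kind. This contradicts $\kappa>0$.
\end{proof}

\subsection{Uncertainty principle}

For a unit vector $f$ in an $L^2$ space, write $E(f)=-\int|f|^2\log|f|^2$. The sharp entropic inequality is
\begin{equation}\label{ent}
E(f)+E(Tf)\ge2(\lambda+1)\log\frac{\e}2,\qquad f\in L^1\cap L^\infty,\quad\|f\|_2=1.
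\end{equation}
Equality holds for the normalized multiple of $\e^{-|x|^a/a}$.

\begin{theorem}\label{entropy}
Every $T\in\cT_{\kappa,a}$ satisfies \eqref{ent} in each of the following cases:
\begin{itemize}
\item[(i)] $\kappa=0$, $m\ge3$ and $a\le(m-2)/(m+\log m)$;
\item[(ii)] $\lambda_\kappa>0$ and $\delta<\e^{-2}$, which holds for all small $a$.
\end{itemize}
For all $\lambda_\kappa\ge0$ and $a>0$, the inequality \eqref{ent} holds when $f$ and $Tf$ are replaced by their angular $L^2$ norms, regarded as functions of $r$.
\end{theorem}

\begin{proof}
In case (i) we have $\lambda\ge m+\log m$. As $1+m+\log m<\e m$, this gives $\lambda-\log(1+\lambda)>m-1$, so \eqref{cond0} holds for small $t$. In case (ii), $\delta^t\le(1-t)/(1+t)$ for small $t$. In both cases, then, \eqref{B} holds for $p$ near $2$. As $t\to0$,
\[
\log\|f\|_p=\tfrac t2E(f)+o(t),\qquad\log A_p=-t\log\tfrac{\e}2+o(t).
\]
Jensen's inequality gives $\log\|Tf\|_q\ge-\frac t2E(Tf)$. These three relations yield \eqref{ent}. The last assertion follows in the same way from Corollary~\ref{mixed}.
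\end{proof}

\begin{remark}
A probability density with respect to $\mu_\lambda$ with second moment $v$ has entropy at most $(\lambda+1)\log\big(\e v/(2\lambda+2)\big)$. The last assertion therefore gives $\|rf\|_2\|rTf\|_2\ge\lambda+1$. For $\kappa=0$ and $a=2$ this is the Heisenberg inequality of \cite{DOV}.
\end{remark}

In the full inequality, some restriction on $a$ is necessary.

\begin{proposition}\label{fail}
If $T\in\cT_{\kappa,a}$ satisfies \eqref{ent}, then $2/a\ge1+|\re\varepsilon_1|$. In particular, if $a>1$ and $a\ne2$, then $\cF_{\kappa,a}$ violates \eqref{ent}, and hence violates \eqref{B} for all $p$ close to $2$.
\end{proposition}

\begin{proof}
Put $b=2/a$, and let $f_0$ be the normalized multiple of $\e^{-r^2/2}$. Let $u=r^bY(\omega)$, with $Y\in\cH_1$ real and normalized by $\|uf_0\|_2=1$. For small $w\in\mathbb{C}$ put
\[
f_w=(1+|w|^2)^{-1/2}(1+wu)f_0.
\]
Then $Tf_w=f_{\varepsilon_1w}$, and $\|rf_w\|_2^2=\lambda+1+b|w|^2+O(|w|^4)$. The function $|1+\zeta|^2\log|1+\zeta|^2$ differs from its quadratic Taylor polynomial by $O(|\zeta|^3)$ on all of $\mathbb{C}$. Therefore
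\[
E(f_w)=E(f_0)+b|w|^2-2(\re w)^2+O(|w|^3).
\]
The maximum of $(\re w)^2+(\re\varepsilon_1w)^2$ on $|w|=1$ is $1+|\re\varepsilon_1|$. This proves the first claim.

For $\cF_{\kappa,a}$ we have $\varepsilon_1=\e^{-i\pi b/2}$. The condition clearly fails for $b<1$. It fails for $1<b<2$ because $\sin\frac\pi2(b-1)>b-1$.
\end{proof}

\section{Conclusions and remarks}
\label{sec4}

In the radial variable, the $\mathfrak{sl}(2)$ structure implies not only Heisenberg's inequality but also Beckner's, with the sharp constant. This holds whatever function of the Casimir element is inserted. The full inequality depends on the gap $2/a$ between the first two lowest weights. When the gap is large, every transform of the class satisfies it, for every root system and every $p$.

Proposition~\ref{fail} leaves $0<a\le1$ and $a=2$ as the only parameters for which $\cF_{\kappa,a}$ can satisfy \eqref{B} for all $p$. It is natural to expect that it does so throughout this range, and we have proved only part of that. For $\kappa=0$ and $p$ near $2$, our range fills the interval $(0,1)$ as $m\to\infty$. In Theorem~\ref{allp} the constant $a_0$ is not optimized, and in Theorem~\ref{special} the exponent $p_0$ is extremely close to $1$. We have not classified the maximizers.

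Lemma~\ref{decouple} ignores the phases $\varepsilon_k$. By Proposition~\ref{fail}, no argument that does so can reach $a>1$. The Dunkl transform on arbitrary functions will therefore need a new idea.

\appendix

\section{Appendix}

\subsection{Special functions}

We use the classical bounds \cite[\S\S3.31, 13.42]{Wat}
\begin{equation}\label{bessel}
|J_\nu(z)|\le1,\qquad|J_\nu(z)|\le z^\nu/c_\nu\qquad(\nu\ge0,\ z\ge0).
\end{equation}

\begin{lemma}\label{special-f}
Let $\nu\ge\lambda>0$ and $z\ge0$.
\begin{itemize}
\item[(a)] $\rho(\lambda,\nu)\le(\lambda/\nu)^{\lambda-\log(1+\lambda)}$.
\item[(b)] If $\nu\ge1$, then $|j_{\lambda,\nu}(z)|\le\rho(\lambda,\nu)\min(z,1)^{\nu-\lambda}$.
\item[(c)] If $\lambda\ge\frac12$, then $|j_\lambda(z)|\le1-c\min(z,1)^2/(\lambda+1)$, with an absolute constant $c\in(0,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $\ell(x)=x^{-1}\log\Gamma(x+1)$, so that $-\log\rho=\lambda(\ell(\nu)-\ell(\lambda))$. The digamma function satisfies $\psi'(y+1)\ge1/(y+1)$. Hence
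\[
x^2\ell'(x)=\int_0^xy\,\psi'(y+1)\,\dd y\ge x-\log(1+x).
\]
Thus $x\ell'(x)\ge1-\lambda^{-1}\log(1+\lambda)$ for $x\ge\lambda$. Now integrate from $\lambda$ to $\nu$.

(b) The geometric mean of the bounds \eqref{bessel} is $|J_\nu(z)|\le(z^\nu/c_\nu)^{\lambda/\nu}$. This gives $|j_{\lambda,\nu}|\le\rho$. The second bound in \eqref{bessel} gives $|j_{\lambda,\nu}(z)|\le(c_\lambda/c_\nu)z^{\nu-\lambda}$, and $c_\lambda/c_\nu\le\rho$ because $c_\nu\ge1$.

(c) By Poisson's formula, $j_\lambda(z)$ is the mean of $\cos zy$ for the probability density proportional to $(1-y^2)^{\lambda-1/2}$ on $[-1,1]$. On $|y|\le\frac12(\lambda+1)^{-1/2}$ this density is at least an absolute multiple of $\sqrt{\lambda+1}$. Integrating $1-|\cos zy|$ over this interval gives $1-|j_\lambda(z)|\ge c\min\big(z^2/(\lambda+1),1\big)$.
\end{proof}

\subsection{Proof of Proposition~\ref{nearone}}
\label{appB}

Put $\Lambda=\lambda+1$, $A=A_p^\Lambda$ and $x=\Lambda q^{-1}\log q$. Since $A_p\ge q^{-1/q}$, we have $A^{-q}\le q^\Lambda$ and $A\ge1-x$. Every requirement below that $q$ be large holds for $q\ge q_*$ if $C$ is large enough. In particular, we assume $t\ge0.99$ and $x\le0.01$.

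Let $f_0$ denote the average of $f$ over $\Sigma$, and put $f_\perp=f-f_0$. Let $T_\perp$ be the operator $f\mapsto Tf_\perp$, whose kernel is $K-j_\lambda$. For sets $I,I'$ of radii, the Riesz--Thorin theorem gives
\begin{equation}\label{RT}
\|1_IT1_{I'}\|_{p\to q}\le\sup_{I\times I'}|K|^t,\qquad\|1_IT_\perp1_{I'}\|_{p\to q}\le\sup_{I\times I'}|K-j_\lambda|^t .
\end{equation}
In particular, $\|T\|_{p\to q}\le1$ and $\|T_\perp\|_{p\to q}\le C_0$.

Put $\eta=1/50$. For $\|h\|_p=1$, let $s(h)$ be a radius outside which $|h|^p$ has mass $\eta$. H\"older's inequality gives
\begin{equation}\label{holder}
(1-\eta)^{1/p}+\eta^{1/p}\le2^{1/q}.
\end{equation}
The \emph{dual function} of a nonzero $g\in L^q$ is the unit vector $f\in L^p$ with $\langle g,f\rangle=\|g\|_q$. It satisfies $|f|^p=|g|^q/\|g\|_q^q$.

\medskip
\emph{Step 1: dual functions have small tails.} Let $\|h\|_p=1$ and $\|Th\|_q\ge A$. Put $z_0=q^{-0.475}$ and $R=z_0/s(h)$. Split $h$ at the radius $s(h)$ and use \eqref{kerhyp}, \eqref{RT} and \eqref{holder}:
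\[
\|1_{r>R}\,Th\|_q\le(1-\eta)^{1/p}+\eta^{1/p}(1-c_0z_0^2)^t\le2^{1/q}-\frac{c_0}{100}\,q^{-0.95}.
\]
Hence, for large $q$, the dual function $f$ of $Th$ satisfies
\begin{equation}\label{tail}
\|1_{r>R}f\|_p^p\le2q^\Lambda\exp\big(-c_0q^{0.05}/200\big)\le q^{-12}.
\end{equation}
The same statement holds with $T^*$ in place of $T$.

\medskip
\emph{Step 2: the scales are not too small.} Let $f,h$ be unit vectors in $L^p$ with $|\langle Th,f\rangle|\ge A$. We claim that
\begin{equation}\label{scales}
s(f)s(h)\ge q^{-0.55}.
\end{equation}
Suppose not. We have $\mu_\lambda([0,s])\le s^{2\Lambda}$ and $|K|\le1$. By H\"older's inequality, the pairing of the inner parts of $f$ and $h$ is at most
\[
(1-\eta)^{2/p}\big(s(f)s(h)\big)^{2\Lambda/q}\le(1-\eta)^{2/p}\e^{-1.1x}\le(1-\eta)^{2/p}(1-1.09x).
\]
Bound the other three pairings by $\|T\|_{p\to q}\le1$ and use \eqref{holder}. This gives
\[
1-x\le A\le2^{2/q}-1.09(1-\eta)^2x\le1+\frac2q-1.04x .
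\]
It follows that $\Lambda\log q\le50$, which is false for large $q$.

\medskip
\emph{Step 3: a well-localized counterexample.} Suppose that \eqref{B} fails, and choose a unit vector $h'\in L^p$ with $\|Th'\|_q>A$. Let $f$ be the dual function of $Th'$, and let $h$ be the dual function of $T^*f$. Then
\begin{equation}\label{contra}
|\langle Th,f\rangle|\ge\langle Th',f\rangle>A .
\end{equation}
By Step 1, $f$ satisfies \eqref{tail} with $R=z_0/s(h')$, and $h$ satisfies it with $R'=z_0/s(f)$. Applying \eqref{scales} to the pair $f,h'$ gives $RR'\le q^{-0.4}$.

\medskip
\emph{Step 4: the angular parts do not help.} Put $\beta_f=(1-\|f_0\|_p^2)^{1/2}$, and define $\beta_h$ in the same way. For any set $I$ of radii, \eqref{RX} and \eqref{mink} give
\[
(p-1)\|1_If_\perp\|_p^2\le\|1_If\|_p^2-\|1_If_0\|_p^2 .
\]
In particular, $\|f_\perp\|_p\le q^{1/2}\beta_f$.

Now take $I=(R,\infty)$, and put $U=\|1_If\|_p$ and $V=\|1_If_0\|_p$. Averaging also decreases the norm on the complement of $I$, so
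\[
U^p-V^p\le1-\|f_0\|_p^p\le\beta_f^2.
\]
By the convexity of $y\mapsto y^{2/p}$ and by \eqref{tail},
\[
U^2-V^2\le\tfrac2p\,U^{2-p}(U^p-V^p)\le2q^{-12t}\beta_f^2\le2q^{-6}\beta_f^2 .
\]
Thus $\|1_{r>R}f_\perp\|_p\le\sqrt2\,q^{-5/2}\beta_f$. The same bounds hold for $h$ with $R'$.

By \eqref{kerhyp} and \eqref{RT}, the part of $T_\perp$ that acts between $[0,R']$ and $[0,R]$ has norm at most $C_0q^{-1.2t}\le C_0q^{-1.18}$. Therefore, for large $q$,
\[
|\langle T_\perp h_\perp,f_\perp\rangle|\le C_0\big(q^{-0.18}+3q^{-2}\big)\beta_f\beta_h\le A\,\beta_f\beta_h .
\]
Lemma~\ref{extreme} bounds the radial parts. Altogether, by the Cauchy--Schwarz inequality,
\[
|\langle Th,f\rangle|\le A\big(\|f_0\|_p\|h_0\|_p+\beta_f\beta_h\big)\le A .
\]
This contradicts \eqref{contra}. \qed

\begin{thebibliography}{99}

\bibitem{Bab} K.~I. Babenko, An inequality in the theory of Fourier integrals, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 25 (1961).

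\bibitem{Be75} W. Beckner, Inequalities in Fourier analysis, \emph{Ann. of Math.} 102 (1975).

\bibitem{Be93} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality, \emph{Ann. of Math.} 138 (1993).

\bibitem{BKO} S. Ben Sa\"id, T. Kobayashi and B. {\O}rsted, Laguerre semigroup and Dunkl operators, \emph{Compos. Math.} 148 (2012).

\bibitem{Bou} F. Bouzeffour, On the norm of the $L^p$-Dunkl transform, \emph{Appl. Anal.} 94 (2015).

\bibitem{CDL} D. Constales, H. De Bie and P. Lian, Explicit formulas for the Dunkl dihedral kernel and the $(\kappa,a)$-generalized Fourier kernel, \emph{J. Math. Anal. Appl.} 460 (2018).

\bibitem{DLM} H. De Bie, P. Lian and F. Maes, Bounds for the kernel of the $(\kappa,a)$-generalized Fourier transform, arXiv:2310.14229.

\bibitem{DOV} H. De Bie, R. Oste and J. Van der Jeugt, Generalized Fourier transforms arising from the enveloping algebras of $\mathfrak{sl}(2)$ and $\mathfrak{osp}(1|2)$, \emph{Int. Math. Res. Not.} (2016).

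\bibitem{DX} C.~F. Dunkl and Y. Xu, \emph{Orthogonal Polynomials of Several Variables}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Fit} A. Fitouhi, In\'egalit\'e de Babenko et in\'egalit\'e logarithmique de Sobolev pour l'op\'erateur de Bessel, \emph{C. R. Acad. Sci. Paris S\'er. I} 305 (1987).

\bibitem{GIT} D.~V. Gorbachev, V.~I. Ivanov and S.~Yu. Tikhonov, On the kernel of the $(\kappa,a)$-generalized Fourier transform, \emph{Forum Math. Sigma} 11 (2023); arXiv:2210.15730.

\bibitem{IV} P. Ivanisvili and A. Volberg, From discrete flow of Beckner to continuous flow of Janson in complex hypercontractivity, \emph{J. Funct. Anal.} 276 (2019).

\bibitem{Jan} S. Janson, On complex hypercontractivity, \emph{J. Funct. Anal.} 151 (1997).

\bibitem{Joh} T.~R. Johansen, Weighted inequalities and uncertainty principles for the $(k,a)$-generalized Fourier transform, \emph{Internat. J. Math.} 27 (2016).

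\bibitem{Lieb} E.~H. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities, \emph{Ann. of Math.} 118 (1983).

\bibitem{RX} \'E. Ricard and Q. Xu, A noncommutative martingale convexity inequality, \emph{Ann. Probab.} 44 (2016).

\bibitem{Ros} M. R\"osler, Positivity of Dunkl's intertwining operator, \emph{Duke Math. J.} 98 (1999).

\bibitem{TT} K. Taira and H. Tamori, Strichartz estimates for the $(k,a)$-generalized Laguerre operators, \emph{SIGMA} 21 (2025), 014.

\bibitem{Wat} G.~N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
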